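\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}

\newcommand\cF{{\mathcal F}}
\newcommand\cO{{\mathcal O}}
\newcommand\cT{{\mathcal T}}
\newcommand\bA{{\mathbb A}}
\newcommand\bG{{\mathbb G}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\rH{{\mathrm H}}
\newcommand\SL{\mathsf{SL}}
\newcommand\PGL{\mathsf{PGL}}
\DeclareMathOperator{\Am}{Am}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
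\title[Unirationality and stable birationality]{Equivariant unirationality and stable birationality of toric and horospherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the universal torsor obstruction decides equivariant unirationality for all actions of linear algebraic groups on smooth projective toric varieties, over any field. Together with the Picard lattice, it classifies these actions up to stable birational equivalence. Both results have extensions to horospherical varieties in characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec.intro}

Let $X$ be a smooth projective variety over a field $k$, on which a linear algebraic group $G$ acts. One says that $X$ is \emph{$G$-unirational} if it receives a dominant equivariant rational map from a linear representation. Two $G$-varieties are \emph{stably $G$-birational} if they become equivariantly birational after multiplication by representations. Duncan and Reichstein \cite{DR} translated properties of this kind into properties of twisted forms of $X$ over function fields. We are interested in cases where they are decided by explicit invariants of the action.

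Consider first the \emph{classical setting}, in which $k$ is algebraically closed of characteristic zero and $G$ is finite. For rational $X$ the basic tools are:
\begin{itemize}
\item {\bf Condition (A)}: each abelian subgroup of $G$ fixes a point of $X$;
\item {\bf the Picard lattice} $\Pic(X)$, up to \emph{similarity}, i.e., up to adding permutation lattices;
\item {\bf the universal torsor obstruction}
\[ \beta(X)=\partial(1_{\Pic(X)})\in \rH^2(G,\Pic(X)^\vee\otimes k^\times). \]
\end{itemize}
The last of these was introduced by Kresch and Tschinkel \cite{KT}, building on \cite{CTS87} and \cite{HT}. They proved that $\beta(X)=0$ is necessary for $G$-unirationality, and that it is sufficient when $X$ is toric and $G$ preserves the open torus \cite[Thm.\ 6.1]{KT}. Tschinkel and Zhang \cite{TZ} made this criterion explicit in small dimensions. Scavia, Tschinkel, and Zhang \cite{STZ} showed that $\beta(X)$ determines a family of stable birational invariants, the Amitsur groups $\Am^n(X,S)$ with coefficients in $G$-tori $S$; see also \cite{KTinv}.

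The hypothesis on the torus is a real restriction, since a finite subgroup of $\Aut(X)$ need not normalize any maximal torus. Moreover, the criterion does not compare two actions with nonzero obstruction. We treat both points, for arbitrary $k$ and $G$.
\begin{itemize}
\item A toric variety $X$, with \emph{any} action of $G$, is $G$-unirational if and only if $\beta(X)=0$. More generally, it is dominated by the product of a smooth $G$-variety $Y$ with a representation if and only if $\beta(X)$ vanishes on $Y$ (Theorem \ref{thm.toric}).
\item In characteristic zero, a horospherical variety $X$ is $G$-unirational if and only if $\beta(X)=0$ and an associated flag variety is $G$-unirational (Theorem \ref{thm.horo}).
\item The pair $(\Pic(X),\beta(X))$, up to similarity, is a \emph{complete} stable birational invariant of actions on toric varieties. Two actions on toric varieties, or on horospherical varieties in characteristic zero, are stably birational if and only if their Picard lattices are similar and each stably dominates the other (Theorem \ref{thm.class}).
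\end{itemize}

For trivial $G$, the last result contains the stable classification of algebraic tori \cite{CTS77}, \cite{Vos} and that of Severi--Brauer varieties, which goes back to Amitsur \cite{Ami}. It implies that torsors under an arbitrary torus are stably birational when they generate the same subgroup of $\rH^1$ (Corollary \ref{cor.amitsur}). The use of universal torsors to stably linearize actions is due to Hassett and Tschinkel \cite{HT}. The main new step is to match two obstruction classes by an \emph{isomorphism} of lattices, starting from homomorphisms in both directions. For this we use a theorem of Oliver \cite{Oli} on projective modules over group rings.

We also examine the limits of these statements. In the classical setting, the rational varieties satisfying the criterion of Theorem \ref{thm.toric} for all $Y$ are exactly the toric ones, up to mutual domination (Proposition \ref{prop.converse}). The classification fails for spherical varieties (Example \ref{exa.SL4}). Condition {\bf (A)} can replace the vanishing of $\beta$ for all toric $G$-varieties precisely when the Sylow subgroups of $G$ are abelian (Theorem \ref{thm.A}). Finally, the condition on the flag variety cannot be dropped (Example \ref{exa.grass}), and we do not have a general method for testing it.

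Sections \ref{sec.twist} and \ref{sec.torsors} contain generalities on twisting and on universal torsors. In Section \ref{sec.forms} we prove that universal torsors over the relevant twisted forms are rational. Unirationality is treated in Section \ref{sec.uni}, the classification in Section \ref{sec.class}, and Condition {\bf (A)} in Section \ref{sec.A}. The Appendix supplies the result on lattices.

\section{Equivariant geometry and twisting}
\label{sec.twist}

Throughout, $k$ is a field with separable closure $k^s$, and $G$ is a smooth affine algebraic group over $k$. In particular, $G$ may be a finite group of order divisible by the characteristic. A \emph{$G$-variety} is a smooth, geometrically integral, quasi-projective variety over $k$ with a regular action of $G$, not necessarily faithful. A superscript $s$ denotes base change to the separable closure of the ground field.

We say that $Y$ \emph{stably dominates} $X$, and write
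\[ Y\succeq X, \]
if there is a dominant equivariant rational map $Y\times V\dashrightarrow X$ for some representation $V$. This relation is transitive. We write $X\sim X'$ when $X$ and $X'$ are stably $G$-birational. A $G$-variety $X$ is
\begin{itemize}
\item[({\bf U})] \emph{$G$-unirational} if $\Spec(k)\succeq X$,
\item[({\bf SL})] \emph{stably linearizable} if $X\sim \Spec(k)$.
\end{itemize}
One may equally use projectivized representations in these definitions. For generically free actions, the No-Name Lemma allows one to define $\sim$ by trivial representations alone; see \cite{KTlin}.

We recall twisting, following \cite{DR}. Fix a representation $W$ in which a dense open subset is the total space of a $G$-torsor. For a $G$-variety $Y$, the generic fiber of the quotient map of $Y\times W$ is a $G$-torsor $\tau$ over the field
\[ K_Y:=k(Y\times W)^G, \]
with an equivariant map $\tau\to Y$. Let $Z\to Y$ be a smooth equivariant morphism of $G$-varieties with geometrically integral fibers. Then $Z\times_Y\tau$ descends to a variety $Z_\eta$ over $K_Y$. Rational maps $Z_\eta\dashrightarrow Z'_\eta$ correspond to equivariant rational maps
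\[ Z\times W\dashrightarrow Z'\times W \]
over $Y\times W$, and the correspondence respects dominance and birationality. For $Z=X\times Y$ we obtain the \emph{twist}
\[ {}^YX:=(X\times Y)_\eta, \]
which becomes isomorphic to $X$ over $K_Y^s$. By Hilbert's Theorem 90, the twist of a representation is an affine space.

\begin{lemm}
\label{lem.twist}
Let $X$, $Y$, and $Z\to Y$ be as above.
\begin{itemize}
\item[(i)] If $X$ is projective and there is an equivariant rational map $Y\times V\dashrightarrow X$ for a representation $V$, then ${}^YX$ has a $K_Y$-point.
\item[(ii)] If ${}^YX$ is unirational over $K_Y$, then $Y\succeq X$.
\item[(iii)] If $Z_\eta$ is rational over $K_Y$, then $Z\sim Y$.
\end{itemize}
\end{lemm}

\begin{proof}
In (i) we get a rational map from the affine space ${}^YV$ to ${}^YX$, and apply the Lang--Nishimura lemma. In (ii) we get a dominant equivariant rational map $\bA^n\times Y\times W\dashrightarrow X\times Y\times W$, with trivial action on $\bA^n$. In (iii) we get an equivariant birational map $\bA^n\times Y\times W\dashrightarrow Z\times W$.
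\end{proof}

\section{$G$-tori and universal torsors}
\label{sec.torsors}

Put $\Pi:=\pi_0(G)(k^s)\rtimes \mathrm{Gal}(k^s/k)$; in the classical setting $\Pi=G$. A \emph{lattice} is a free abelian group of finite rank with a continuous action of $\Pi$. Lattices $F$ and $F'$ are \emph{similar} if $F\oplus Q\cong F'\oplus Q'$ for some permutation lattices $Q$ and $Q'$.

A lattice $L$ is the character group of a $G$-torus $T_L$. For a $G$-variety $Y$ we write $\rH^i_G(Y,T_L)$ for the \'etale cohomology of the stack $[Y/G]$ with coefficients in $T_L$. When $Y$ is a point we write $\rH^i(BG,T_L)$; in the classical setting this is $\rH^i(G,L^\vee\otimes k^\times)$. These groups are additive and contravariant in $L$. The pullback of a class $b$ from $BG$ to $[Y/G]$ is denoted by $b|_Y$.

We call a $G$-variety $X$ \emph{admissible} if it is projective, $\rH^1(X,\cO_X)=0$, and
\[ F_X:=\Pic(X^s) \]
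is torsion-free. Then the Picard scheme is \'etale and $F_X$ is a lattice. Projective toric varieties are admissible, as are projective geometrically rational varieties in characteristic zero. Admissibility is preserved by products, and $F_{X\times X'}=F_X\oplus F_{X'}$.

For admissible $X$ and any $G$-variety $Y$, the Leray spectral sequence of $[X\times Y/G]\to [Y/G]$ gives an exact sequence
\begin{equation}
\label{eqn.leray}
\rH^1_G(X\times Y,T_L)\to \Hom_\Pi(L,F_X)\stackrel{\partial}{\to}\rH^2_G(Y,T_L)\to \rH^2_G(X\times Y,T_L),
\end{equation}
functorial in $L$, $X$, and $Y$; cf.\ \cite[\S 1.5]{CTS87}, \cite[\S 3]{KT}. The first map sends an equivariant torsor to its \emph{type}. A torsor of type $1_{F_X}$ is called \emph{universal}. Taking $Y$ to be a point, we define
\[ \beta(X):=\partial(1_{F_X})\in \rH^2(BG,T_{F_X}). \]
By functoriality, $\partial(\lambda)=\lambda^*\beta(X)|_Y$ in general. So the group
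\begin{equation}
\label{eqn.am}
\Am^2(X,T_L):=\{\lambda^*\beta(X)\mid \lambda\in \Hom_\Pi(L,F_X)\}
\end{equation}
consists exactly of the classes $b\in \rH^2(BG,T_L)$ with $b|_X=0$. In the classical setting it is the second Amitsur group of \cite{STZ}.

\begin{lemm}
\label{lem.inj}
Let $Y$ be a $G$-variety, $V$ a representation, and $U\subseteq Y\times V$ an invariant open subset whose complement has codimension at least $2$. For every $G$-torus $S$, the map $\rH^2_G(Y,S)\to \rH^2_G(U,S)$ is injective.
\end{lemm}

\begin{proof}
Let $Y'\to Y$ be a smooth morphism. The complement of $U\times_YY'$ in the smooth scheme $Y'\times V$ has codimension at least $2$. Hence $U\times_YY'$ has the same units and the same Picard group as $Y'$. As $S$ is locally split, the morphism $\pi\colon [U/G]\to[Y/G]$ satisfies $\pi_*S=S$ and $\mathrm{R}^1\pi_*S=0$. The claim follows from the Leray spectral sequence of $\pi$.
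\end{proof}

The first part of the next result extends \cite[Prop.\ 5.1]{KT}. The proof avoids weak factorization, and so works in any characteristic.

\begin{prop}
\label{prop.nec}
Let $X$ and $X'$ be admissible, and let $Y$ be a $G$-variety.
\begin{itemize}
\item[(i)] If there is an equivariant rational map $Y\times V\dashrightarrow X$ for a representation $V$, then $\beta(X)|_Y=0$.
\item[(ii)] The class $\beta(X)$ has finite order.
\item[(iii)] If $X\sim X'$, then $F_X$ and $F_{X'}$ are similar.
\end{itemize}
\end{prop}

\begin{proof}
(i) The domain of definition $U$ is invariant. Its complement has codimension at least $2$, because $X$ is projective. From $\beta(X)|_X=0$ we get $\beta(X)|_U=0$, and Lemma \ref{lem.inj} applies.

(ii) There are a representation $V$ and an invariant open $U\subseteq V$, with complement of codimension at least $2$, which is a $G$-torsor over a smooth variety \cite[Rem.\ 1.4]{Tot}. By Lemma \ref{lem.inj}, the group $\rH^2(BG,T_{F_X})$ embeds in the second cohomology of a torus over $U/G$. This torus is split by a finite \'etale cover, and $\rH^2(-,\bG_m)$ of a smooth variety is torsion. Restriction and corestriction give the claim.

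(iii) Twist by the generic torsor over $K=k(W)^G$. The twists of $X$ and $X'$ are stably birational over $K$. By \cite[Prop.\ 2.A.1]{CTS87}, their geometric Picard groups are similar as $\mathrm{Gal}(K^s/K)$-modules. The Galois group acts on $F_X$ and $F_{X'}$ through a homomorphism to $\Pi$, which is surjective since $W$ is geometrically integral. Taking invariants under its kernel leaves $F_X$ and $F_{X'}$ unchanged and turns permutation modules into permutation $\Pi$-lattices.
\end{proof}

\section{Toric and horospherical varieties}
\label{sec.forms}

In this section $Z$ is a smooth projective geometrically integral variety over a field $K$, and there is no group $G$.

We call $Z$ \emph{toric} if $Z^s$ is isomorphic to the toric variety of a fan. No torus action is part of the data. Thus a toric $G$-variety is a smooth projective toric variety with an arbitrary action, and its twists are again toric. Such forms were studied through their Cox rings by Duncan \cite{Dun}. The following statement is familiar for equivariant compactifications of tori.

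\begin{prop}
\label{prop.cox}
If $Z$ is toric, then every universal torsor $\cT\to Z$ is isomorphic to a dense open subset of an affine space over $K$.
\end{prop}

\begin{proof}
We may assume that $d=\dim(Z)>0$. Let $R=\rH^0(\cT,\cO_{\cT})$. Over $K^s$ the universal torsor is unique up to isomorphism. By \cite{Cox} and \cite[\S 8]{Sal}, the ring $R\otimes K^s$ is a polynomial ring in variables $x_1,\dots,x_N$ attached to the toric divisors, and $\cT^s$ is open in its spectrum. Hence $\cT\to \Spec(R)$ is an open immersion.

The torus acting on $\cT$ grades $R\otimes K^s$ by $\Pic(Z^s)$, compatibly with the Galois action. Let $A$ be an ample divisor on $Z$. The linear form $D\mapsto D\cdot A^{d-1}$ is Galois invariant, so it defines a $\bZ$-grading of $R$ over $K$. All $x_i$ have positive degree. Therefore $R=K\oplus R_+$, and $R_+/R_+^2$ has dimension $N$. Homogeneous lifts of a basis of this space generate $R$, by induction on the degree. They are algebraically independent since $\dim(R)=N$. So $\Spec(R)\cong \bA^N_K$.
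\end{proof}

For the rest of the section, $K$ has characteristic zero. We call $Z$ \emph{horospherical} if a connected reductive group $H$ acts on $Z^s$ with a dense orbit whose stabilizers contain maximal unipotent subgroups. Toric varieties and flag varieties are examples. If $z$ is a point of the dense orbit, then the normalizer $P_z$ of its stabilizer $H_z$ is parabolic, and $P_z/H_z$ is a torus \cite[\S 7]{Tim}. The next lemma lets us replace $H$ by a group defined over $K$.

\begin{lemm}
\label{lem.bigger}
Suppose that $K$ is algebraically closed. Let $H\subseteq H'$ be connected reductive groups, with $H'$ acting on $Z$. If $Z$ is horospherical for $H$, then it is horospherical for $H'$.
\end{lemm}

\begin{proof}
Let $R$ be the section ring of an ample $H'$-linearized line bundle. We replace both groups by their products with $\bG_m$, which acts through the grading. Then $\Spec(R)$ has a dense $H$-orbit, with stabilizer containing a maximal unipotent subgroup $U$. So $R$ embeds in $K[H/U]$. It follows that $R=\bigoplus R_\lambda$ is a sum of simple $H$-modules with distinct highest weights $\lambda$, and that
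\[ R_\lambda R_\mu\subseteq R_{\lambda+\mu}. \]
Consequently the decomposition $R=\bigoplus R'_\nu$ into simple $H'$-modules is also multiplicity-free, and each $R_\lambda$ lies in a single summand $R'_{\varphi(\lambda)}$.

Multiplication followed by projection gives a map $R'_\nu\otimes R'_{\nu'}\to R'_{\nu+\nu'}$. It is nonzero on the tensor product of the highest weight vectors, as $R$ is a domain. So it is the Cartan product, up to a scalar. By the Borel--Weil theorem, the Cartan product is multiplication of sections of line bundles on a flag variety, and hence kills no nonzero pure tensor.

Thus, for nonzero $f\in R_\lambda$ and $g\in R_\mu$, the element $fg\in R_{\lambda+\mu}$ has a nonzero component in $R'_{\varphi(\lambda)+\varphi(\mu)}$. This shows that $\varphi$ is additive, and therefore $R'_\nu R'_{\nu'}\subseteq R'_{\nu+\nu'}$. By Popov's criterion \cite[\S 7]{Tim}, these inclusions hold if and only if every point of $\Spec(R)$ is fixed by a maximal unipotent subgroup of $H'$. Since $H'$ has a dense orbit on $Z$, the lemma follows.
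\end{proof}

\begin{lemm}
\label{lem.local}
Suppose that $Z$ contains a dense open subset $U\cong \bA^m\times E$, where $E$ is a torsor under a $K$-torus. Then every universal torsor $\cT\to Z$ is rational over $K$.
\end{lemm}

\begin{proof}
Let $M=K^s[U]^\times/(K^s)^\times$, and let $P$ be the permutation lattice of divisors on $Z^s$ supported outside $U^s$. As $\Pic(U^s)=0$, we have an exact sequence
\[ 0\to M\to P\to \Pic(Z^s)\to 0. \]
By the local description of torsors \cite[Thm.\ 2.3.1, Cor.\ 2.3.4]{CTS87}, the restriction $\cT|_U$ is the pullback of $T_P\to T_M$ along a morphism $U\to T_M$ given by a Galois-equivariant section of $K^s[U]^\times\to M$. Such a morphism is the projection to $E$ followed by an isomorphism $E\cong T_M$. Hence $\cT|_U\cong \bA^m\times T_P$, and the quasi-trivial torus $T_P$ is rational.
\end{proof}

Let $Z$ be horospherical, and let $\mathsf A$ be the identity component of $\Aut(Z)$, a linear algebraic group. By Mostow's theorem \cite{Mos}, $\mathsf A$ has a Levi subgroup $H$ defined over $K$, and every connected reductive subgroup of $\mathsf A^s$ is conjugate to a subgroup of $H^s$. By Lemma \ref{lem.bigger}, the variety $Z^s$ is horospherical for $H^s$. We define
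\[ \cF_Z \]
to be the variety of parabolic subgroups of $\mathsf A$ that are conjugate to $R_u(\mathsf A)P_z$, for $z$ in the dense $H$-orbit. Levi subgroups being conjugate, this conjugacy class involves no choices. So $\cF_Z$ is a form of a flag variety, defined over $K$. It carries an action of $\Aut(Z)$, and its formation commutes with field extension and twisting.

\begin{prop}
\label{prop.horo}
Let $Z$ be horospherical.
\begin{itemize}
\item[(i)] If $Z(K)\ne\emptyset$, then $\cF_Z(K)\neq \emptyset$.
\item[(ii)] If $\cF_Z(K)\neq\emptyset$, then $\cF_Z$ and all universal torsors over $Z$ are rational over $K$.
\end{itemize}
\end{prop}

\begin{proof}
We identify parabolic subgroups of $\mathsf A$ with those of $H$. The dense $H$-orbit $Z_0$ is defined over $K$, and so is the morphism $Z_0\to \cF_Z$, $z\mapsto P_z$. The Lang--Nishimura lemma gives (i).

A $K$-point of $\cF_Z$ is a parabolic $K$-subgroup of $H$. The fiber $E$ of $Z_0$ over it is a torsor under a quotient torus of this subgroup. Let $U^-$ be the unipotent radical of an opposite parabolic $K$-subgroup; as a variety it is an affine space. It acts simply transitively on an open neighborhood of the given point of $\cF_Z$. The preimage of this neighborhood in $Z_0$ is isomorphic to $U^-\times E$. Now (ii) follows from Lemma \ref{lem.local}.
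\end{proof}

\section{Unirationality of actions}
\label{sec.uni}

We return to $G$-varieties. In the classical setting, with $Y$ a point and the open torus $G$-stable, the following is \cite[Thm.\ 6.1]{KT}.

\begin{theo}
\label{thm.toric}
Let $X$ be a smooth projective toric variety over a field $k$, with an arbitrary action of a linear algebraic group $G$. Then $X$ is $G$-unirational if and only if $\beta(X)=0$. More generally, for any $G$-variety $Y$ the following are equivalent.
\begin{itemize}
\item[(i)] $Y\succeq X$.
\item[(ii)] There is an equivariant rational map $Y\times V\dashrightarrow X$ for some representation $V$.
\item[(iii)] $\beta(X)|_Y=0$.
\end{itemize}
For admissible $Y$, condition \emph{(iii)} says that $\beta(X)=\lambda^*\beta(Y)$ for some homomorphism of lattices $\lambda\colon F_X\to F_Y$.
\end{theo}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Proposition \ref{prop.nec}. Assume (iii). By \eqref{eqn.leray}, there is an equivariant torsor $\cT\to X\times Y$ of type $1_{F_X}$. Regard $\cT$ as a variety over $Y$. Then $\cT_\eta$ is a universal torsor over the toric variety ${}^YX$. It is rational by Proposition \ref{prop.cox}, so ${}^YX$ is unirational. Lemma \ref{lem.twist} gives (i). The last assertion is the description of the group \eqref{eqn.am} for $Y$.
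\end{proof}

\begin{theo}
\label{thm.horo}
Let $X$ be a smooth projective horospherical variety over a field of characteristic zero, with an arbitrary action of $G$. For any $G$-variety $Y$, conditions \emph{(i)} and \emph{(ii)} of Theorem \ref{thm.toric} are each equivalent to
\[ \beta(X)|_Y=0\quad\text{and}\quad Y\succeq \cF_X. \]
In particular, $X$ is $G$-unirational if and only if $\beta(X)=0$ and $\cF_X$ is $G$-unirational.
\end{theo}

\begin{proof}
Put $Z={}^YX$, so that $\cF_Z={}^Y\cF_X$. Assume (ii). Then $\beta(X)|_Y=0$ by Proposition \ref{prop.nec}, and $Z$ has a rational point by Lemma \ref{lem.twist}. Proposition \ref{prop.horo} shows that $\cF_Z$ is rational, whence $Y\succeq \cF_X$.

Conversely, if $Y\succeq\cF_X$, then $\cF_Z$ has a rational point. If also $\beta(X)|_Y=0$, then $Z$ has a universal torsor, as in the previous proof. This torsor is rational by Proposition \ref{prop.horo}, so $Z$ is unirational and (i) holds.
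\end{proof}

The relative form of Theorem \ref{thm.toric} has a converse. We first recall how $\beta(X)$ is computed for a projective rational $G$-variety $X$ in the classical setting. Let $U\subset X$ be the complement of a $G$-stable union of prime divisors that generate $\Pic(X)$. With $P$ the permutation lattice on these divisors and $M=k[U]^\times/k^\times$, we have
\begin{equation}
\label{eqn.MPF}
0\to M\to P\to F_X\to 0.
\end{equation}
The retractions $k[U]^\times\to k^\times$ are the points of an equivariant $T_M$-torsor $E$, and evaluation defines an equivariant morphism $U\to E$. Let $\rho\in \rH^1(G,T_M(k))$ be the class of $E$. By \cite[Prop.\ 5.4]{KT},
\begin{equation}
\label{eqn.KT}
\beta(X)=\pm\delta(\rho),
\end{equation}
where $\delta$ is the connecting map of the sequence of tori dual to \eqref{eqn.MPF}.

Every equivariant torsor under a $G$-torus has a smooth projective toric compactification, obtained from a $\Pi$-invariant fan \cite{CTHS}. We call it a \emph{toric model} of the torsor.

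\begin{prop}
\label{prop.converse}
In the classical setting, the following are equivalent for a projective rational $G$-variety $X$.
\begin{itemize}
\item[(i)] Every $G$-variety $Y$ with $\beta(X)|_Y=0$ stably dominates $X$.
\item[(ii)] There is a toric $G$-variety $X'$ with $X\succeq X'\succeq X$.
\end{itemize}
\end{prop}

\begin{proof}
Assume (i), and let $X'$ be a toric model of the torsor $E$ above. A torsor becomes trivial over itself, so $\rho|_E=0$. By \eqref{eqn.KT} we get $\beta(X)|_E=0$, and thus $X'\succeq X$. The morphism $U\to E$ and Theorem \ref{thm.toric} give $X\succeq X'$.

Assume (ii). By Theorem \ref{thm.toric}, $\beta(X')=\lambda^*\beta(X)$ for some $\lambda$. If $\beta(X)|_Y=0$, then $\beta(X')|_Y=0$, and so $Y\succeq X'\succeq X$.
\end{proof}

\section{Stable birationality of actions}
\label{sec.class}

Consider pairs $(F,b)$, where $F$ is a lattice and $b\in\rH^2(BG,T_F)$. We call $(F,b)$ and $(F',b')$ \emph{similar} if there are permutation lattices $Q$, $Q'$ and an isomorphism
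\[ \theta\colon F\oplus Q\to F'\oplus Q'\qquad\text{with}\qquad \theta^*(b',0)=(b,0). \]

\begin{theo}
\label{thm.class}
Let $X$ and $X'$ be smooth projective varieties over a field $k$, with arbitrary actions of a linear algebraic group $G$. Suppose that both are toric, or that $k$ has characteristic zero and both are horospherical. The following are equivalent.
\begin{itemize}
\item[(i)] $X$ and $X'$ are stably $G$-birational.
\item[(ii)] The lattices $F_X$ and $F_{X'}$ are similar, and $X\succeq X'\succeq X$.
\end{itemize}
In the toric case they are also equivalent to each of the following.
\begin{itemize}
\item[(iii)] The lattices $F_X$ and $F_{X'}$ are similar, and for every $G$-torus $S$ we have $\Am^2(X,S)=\Am^2(X',S)$.
\item[(iv)] The pairs $(F_X,\beta(X))$ and $(F_{X'},\beta(X'))$ are similar.
\end{itemize}
\end{theo}

\begin{proof}
We first prove (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv), for any admissible $X$ and $X'$. The first implication follows from Proposition \ref{prop.nec}(iii). Under (ii), Proposition \ref{prop.nec}(i) gives $\beta(X)|_{X'}=0$ and $\beta(X')|_X=0$. This means that
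\begin{equation}
\label{eqn.both}
\beta(X)=f^*\beta(X'),\qquad \beta(X')=g^*\beta(X)
\end{equation}
for some homomorphisms $f\colon F_X\to F_{X'}$ and $g\colon F_{X'}\to F_X$. By \eqref{eqn.am}, the existence of such $f$ and $g$ is equivalent to the equality of Amitsur groups in (iii). Given (iii), we apply Proposition \ref{prop.lattice} to the functor $L\mapsto \rH^2(BG,T_L)$, for a sufficiently large finite quotient $\Gamma$ of $\Pi$. Its hypotheses hold by \eqref{eqn.both} and Proposition \ref{prop.nec}(ii), and its conclusion is (iv).

Condition (iv) implies \eqref{eqn.both}. So in the toric case it implies (ii), by Theorem \ref{thm.toric}. It remains to deduce (i) from (ii) and (iv) together.

Let $\theta$ be an isomorphism from $L:=F_X\oplus Q$ to $F_{X'}\oplus Q'$ as in (iv). Let $\lambda\colon L\to F_X$ be the projection, and let $\lambda'\colon L\to F_{X'}$ be $\theta$ followed by the projection. We use \eqref{eqn.leray} for the variety $X\times X'$, with $Y$ a point. By functoriality,
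\[ \partial(\lambda,-\lambda')=\lambda^*\beta(X)-\lambda'^*\beta(X')=0. \]
Hence there is an equivariant $T_L$-torsor
\[ \cT\to X\times X' \]
of type $(\lambda,-\lambda')$.

Regard $\cT$ as a variety over $X'$. Then $\cT_\eta$ is a torsor of type $\lambda$ over $Z:={}^{X'}\!X$, under the twist of $T_{F_X}\times T_Q$. Its quotient $\cT_0$ by the second factor is a universal torsor over $Z$. Since $X'\succeq X$, the variety $Z$ has a rational point. By Proposition \ref{prop.cox} or Proposition \ref{prop.horo}, the variety $\cT_0$ is rational. The twist of $T_Q$ is quasi-trivial, so it is rational and its torsors are generically trivial. Therefore $\cT_\eta$ is rational, and $\cT\sim X'$ by Lemma \ref{lem.twist}(iii).

If we identify $L$ with $F_{X'}\oplus Q'$ by $-\theta$, then $-\lambda'$ becomes the projection. The same argument over $X$ now gives $\cT\sim X$.
\end{proof}

Taking $X'$ to be a point, we obtain the following; cf.\ \cite{HT} for actions preserving a torus.

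\begin{coro}
\label{cor.SL}
A variety $X$ as in Theorem \ref{thm.class} is stably linearizable if and only if it is $G$-unirational and $F_X$ is similar to $0$.
\end{coro}

\begin{coro}
\label{cor.amitsur}
Let $T$ be a $G$-torus. Equivariant $T$-torsors $E$ and $E'$ that generate the same subgroup of $\rH^1(BG,T)$ are stably $G$-birational.
\end{coro}

\begin{proof}
Let $X$ and $X'$ be toric models built from the same fan. Both Picard lattices are the quotient of the permutation lattice on the rays by the character lattice of $T$. Each torsor is the pushout of the other along a power map of $T$, so there are equivariant morphisms $E\to E'$ and $E'\to E$. We conclude by Theorems \ref{thm.toric} and \ref{thm.class}.
\end{proof}

\begin{exam}
Let $G$ be trivial, let $\ell/k$ be a separable extension of degree $n$, and let $a\in k^\times$. For $m$ prime to $n$, the varieties
\[ \mathrm N_{\ell/k}(x)=a\qquad\text{and}\qquad \mathrm N_{\ell/k}(x)=a^m \]
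are stably birational over $k$. Here the norm one torus $T$ need not be retract rational, so it is not clear a priori that it can be cancelled from the evident isomorphisms $E\times T\cong E\times E'\cong E'\times T$.
\end{exam}

\begin{rema}
Stabilization is needed in Corollary \ref{cor.amitsur}. If $\zeta\in k$ is a primitive fifth root of unity, the actions of $C_5$ on $\bG_m$ through translation by $\zeta$ and by $\zeta^2$ are not equivariantly birational.
\end{rema}

We complete the classification by describing the pairs that occur. Recall that a lattice $F$ is \emph{flasque} if $\Ext^1(F,Q)=0$ for all permutation lattices $Q$.

\begin{prop}
\label{prop.real}
In the classical setting, $X\mapsto (F_X,\beta(X))$ induces a bijection from the stable birational classes of toric $G$-varieties to the similarity classes of pairs $(F,b)$ with $F$ flasque.
\end{prop}

\begin{proof}
The torus of a toric variety $X$ is a maximal torus of $\Aut(X)$. By conjugacy of maximal tori, its normalizer meets every component of $\Aut(X)$. So the image of $G$ in $\Aut(F_X)$ lies in the image of the automorphism group of the fan. For the latter group $F_X$ is flasque, by a theorem of Voskresenski\u\i; see \cite[\S 4.6]{Vos}. Hence it is flasque for $G$. By Theorem \ref{thm.class}, the map is well defined and injective.

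Given $(F,b)$, choose an exact sequence $0\to M\to P_0\to F\to 0$ with $P_0$ free over $\bZ[G]$. As $\rH^2(G,T_{P_0}(k))=0$, the class $b$ is the image of some $\rho\in\rH^1(G,T_M(k))$ under the connecting map. Let $X$ be a toric model of the torsor with class $\rho$, with its sequence \eqref{eqn.MPF}. Embedding $M$ diagonally, we form
\[ 0\to M\to P_0\oplus P\to L\to 0. \]
This sequence maps to the two previous ones by the projections. The induced surjections $L\to F$ and $L\to F_X$ have kernels $P$ and $P_0$. They split, since $F$ and $F_X$ are flasque. By naturality of connecting maps and \eqref{eqn.KT}, the classes $b$ and $\pm\beta(X)$ have the same pullback to $L$. The sign is absorbed by the automorphism $-1$ of $F_X$, so the two pairs are similar.
\end{proof}

\begin{exam}
\label{exa.SL4}
Corollary \ref{cor.SL} does not extend to spherical varieties. In the classical setting, let
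\[ G=C_2^4\subset \PGL_2\times\PGL_2\subset \PGL_4 \]
act on $\SL_4$ by conjugation. Let $X$ be a smooth projective $(\SL_4\times \SL_4)$-equivariant compactification of $\SL_4$. It is spherical, and the boundary divisors form a basis of $\Pic(X)$ fixed by $G$. Take for $W$ the diagonal representation of dimension $4$. The twist of $\SL_4$ over $k(W)^G=k(a,b,c,d)$ is $\SL_1(D)$, for the division algebra $D=(a,b)\otimes(c,d)$. As a connected reductive group it is unirational, so $X$ is $G$-unirational. But $\mathrm{SK}_1(D)$ is nonzero over some field extension \cite{Mer}, so $\SL_1(D)$ is not stably rational \cite[\S 18]{Vos}. Thus $X$ is not stably linearizable.
\end{exam}

\section{Condition {\bf (A)}}
\label{sec.A}

We work in the classical setting. Kresch and Tschinkel gave actions of the two nonabelian groups of order $8$ on toric varieties that satisfy Condition {\bf (A)} and are not unirational \cite[Ex.\ 4.1, 6.3]{KT}. We determine all groups for which this happens.

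\begin{theo}
\label{thm.A}
For a finite group $G$ the following are equivalent.
\begin{itemize}
\item[(i)] Every toric $G$-variety satisfying Condition {\bf (A)} is $G$-unirational.
\item[(ii)] All Sylow subgroups of $G$ are abelian.
\end{itemize}
\end{theo}

\begin{proof}
Assume (ii), and let $X$ satisfy Condition {\bf (A)}. Every Sylow subgroup has a fixed point, so $\beta(X)$ restricts to zero on it. Hence $\beta(X)=0$, and Theorem \ref{thm.toric} gives (i).

Conversely, let $\Delta\subseteq G$ be a nonabelian $p$-subgroup. Its maximal subgroups $\Delta_1,\dots,\Delta_r$ generate it. Let $I$ be the kernel of the augmentation $\bigoplus_i\bZ[\Delta/\Delta_i]\to \bZ$, and let $e_i$ be the trivial coset in $\Delta/\Delta_i$. The elements $e_i-e_r$ generate the module $I$. Indeed, modulo these the direct sum is generated by one element, which is fixed by all $\Delta_i$ and hence by $\Delta$. So we have an exact sequence
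\[ 0\to N\to \bZ[\Delta]^{r-1}\to I\to 0. \]
Comparing ranks of invariants gives $N^\Delta=0$. Let $T$ be the $\Delta$-torus with cocharacter lattice $N$. For $H\subseteq \Delta$ we have
\[ \rH^1(H,T(k))\cong \rH^2(H,N)\cong \rH^1(H,I)\cong \bZ/d_H\bZ, \]
where $d_H$ is the greatest common divisor of the lengths of the $H$-orbits in $\bigsqcup_i\Delta/\Delta_i$. Thus $d_\Delta=p$, and $d_H=1$ for $H\ne \Delta$.

Let $X$ be a toric model of a torsor with nonzero class $\rho\in\rH^1(\Delta,T(k))$. Every proper subgroup of $\Delta$ fixes a point of the torsor. Suppose that $\beta(X)=0$. By \eqref{eqn.KT}, the class $\rho$ then comes from
\[ \rH^1(\Delta,T_P(k))=\bigoplus_v\rH^1(\Delta_v,k^\times). \]
Here $v\in N$ runs over orbit representatives of the ray generators, and $\Delta_v$ is the stabilizer of $v$. On each summand, the map to $\rH^1(\Delta,T(k))$ factors through corestriction from $\rH^1(\Delta_v,T(k))$. This group is zero, because $N^\Delta=0$ forces $\Delta_v\neq \Delta$. We get $\rho=0$, a contradiction. So $X$ is not $\Delta$-unirational.

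Finally, let $X'=\mathrm{Map}_\Delta(G,X)\cong X^{[G:\Delta]}$ be the coinduced toric $G$-variety. The fixed locus of an abelian subgroup $A\subseteq G$ is a product of fixed loci in $X$ of groups $\Delta\cap gAg^{-1}$. These are proper subgroups of $\Delta$, so $X'$ satisfies Condition {\bf (A)}. Since $X'$ maps $\Delta$-equivariantly onto $X$, it is not $G$-unirational.
\end{proof}

\begin{exam}
\label{exa.grass}
For Grassmannians, Condition {\bf (A)} and the vanishing of $\beta$ together do not imply $G$-unirationality. By \cite{Bog}, there are a $p$-group $G_0$ and a class $\alpha_0\in\rH^2(G_0,k^\times)$ of order $p$ that vanishes on all abelian subgroups. Put
\[ G=G_0\times G_0,\qquad \alpha=\mathrm{pr}_1^*\alpha_0+\mathrm{pr}_2^*\alpha_0. \]
An irreducible projective representation of class $\alpha$ is a tensor product of two of class $\alpha_0$. The latter have dimension a positive power of $p$. So every projective representation of class $\alpha$ has dimension divisible by $p^2$.

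Let $R\neq 0$ be such a representation, and let $X=\mathrm{Gr}(p,R)$. Then $\beta(X)=\pm p\alpha=0$. The class $\alpha$ vanishes on each abelian subgroup, which therefore acts diagonalizably on $R$ and fixes a point of $X$.

Suppose that $V\dashrightarrow X$ is an equivariant rational map from a representation. It defines a saturated subsheaf $\mathcal S\subset \cO_V\otimes R$ of rank $p$, stable under the central extension of $G$ acting on $R$. The spaces $\Tor_i^{\cO_V}(\mathcal S,k)$ at the origin are projective representations of class $\alpha$. The alternating sum of their dimensions is the rank $p$, which is impossible. The bound on the rank used here is essentially the index computation of Karpenko and Merkurjev \cite{KM}.
\end{exam}

\appendix
\section{Remarks on integral representations}

Let $\Gamma$ be a finite group, and let $\mathfrak M$ be a maximal order in $\bQ[\Gamma]$ containing $\bZ[\Gamma]$. Oliver's theorem \cite[Thm.\ 5]{Oli}, in the formulation of \cite[\S 2]{EK}, states the following.

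\begin{theo}[Oliver]
\label{thm.oliver}
Every element of the kernel of $K_0(\bZ[\Gamma])\to K_0(\mathfrak M)$ has the form $[\mathfrak a]-[\bZ[\Gamma]]$, where $\mathfrak a$ is a projective ideal such that $\mathfrak a\oplus Q\cong\bZ[\Gamma]\oplus Q$ for some permutation lattice $Q$.
\end{theo}

\begin{lemm}
\label{lem.cancel}
Let $F$, $P$, $P'$ be $\Gamma$-lattices with $F\oplus P\cong F\oplus P'$ and $P$ free over $\bZ[\Gamma]$. Then $P\oplus Q_0\cong P'\oplus Q_0$ for some permutation lattice $Q_0$.
\end{lemm}

\begin{proof}
Tate cohomology groups of lattices are finite. Comparing their orders shows that $P'$ is cohomologically trivial, hence projective. The additive functor $L\mapsto \mathfrak ML\subset L\otimes\bQ$ takes lattices to projective $\mathfrak M$-modules, since $\mathfrak M$ is hereditary. On projective lattices it agrees with $\mathfrak M\otimes_{\bZ[\Gamma]}-$. So $[P']-[P]$ maps to zero in $K_0(\mathfrak M)$. With $\mathfrak a$ and $Q$ as in Theorem \ref{thm.oliver}, we have
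\[ P'\oplus\bZ[\Gamma]^{j+1}\cong P\oplus\mathfrak a\oplus\bZ[\Gamma]^j \]
for some $j$. Take $Q_0=Q\oplus\bZ[\Gamma]^{j+1}$.
\end{proof}

The next proof adapts Roiter's method for comparing lattices in a genus, so as to keep track of a cohomology class.

\begin{prop}
\label{prop.lattice}
Let $h$ be an additive contravariant functor from $\Gamma$-lattices to abelian groups. Let $F$ and $F'$ be similar $\Gamma$-lattices, and let $b\in h(F)$ and $b'\in h(F')$ have finite order. Suppose that
\[ b=f^*b',\qquad b'=g^*b \]
for homomorphisms $f\colon F\to F'$ and $g\colon F'\to F$. Then there are permutation lattices $Q$, $Q'$ and an isomorphism $\theta\colon F\oplus Q\to F'\oplus Q'$ with $\theta^*(b',0)=(b,0)$.
\end{prop}

\begin{proof}
After adding permutation lattices, and extending $b$, $b'$, $f$, $g$ by zero, we may assume that $F=F'$. Let $n$ be a positive multiple of $|\Gamma|$ that kills $b$ and $b'$. The ring
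\[ \Lambda=\End_\Gamma(F)/n\End_\Gamma(F) \]
is finite, and $f\Lambda+(1-fg)\Lambda=\Lambda$. By Bass's theorem on semilocal rings \cite[(20.9)]{Lam}, there is a $c\in\End_\Gamma(F)$ such that
\[ u=f+(1-fg)c \]
is invertible in $\Lambda$. Since $(fg)^*b'=g^*b=b'$, we have $u^*b'=b$. An endomorphism that is invertible modulo $n$ is invertible modulo $n^2$. So there are $v,w\in \End_\Gamma(F)$ with
\[ uv+n^2w=1. \]

Choose a surjection $\varepsilon\colon P\to F$ with $P$ free over $\bZ[\Gamma]$. Summing the $\Gamma$-conjugates of a $\bZ$-linear section, and multiplying by $n/|\Gamma|$, gives an equivariant $t\colon F\to P$ with $\varepsilon t=n$. The homomorphism
\[ q=(u,n\varepsilon)\colon F\oplus P\to F \]
has the equivariant section $(v,tw)$, because $uv+n\varepsilon tw=1$. Moreover,
\[ q^*b'=(u^*b',\,n\,\varepsilon^*b')=(b,0). \]
With $P'=\ker(q)$ we obtain an isomorphism $F\oplus P\to F\oplus P'$ whose first component is $q$. It pulls $(b',0)$ back to $(b,0)$. By Lemma \ref{lem.cancel}, there is a permutation lattice $Q_0$ such that $Q:=P\oplus Q_0$ and $Q':=P'\oplus Q_0$ are both permutation lattices. Adding the identity of $Q_0$ to the isomorphism yields $\theta$.
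\end{proof}

\end{document}
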